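\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\J{\mathscr{J}}
\def\cT{\mathcal{T}}
\def\cI{\mathcal{I}}
\def\cU{\mathcal{U}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\bH{\mathbf{H}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Rel{Rel}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\im{im}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\tr{tr}

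\begin{document}

\title[Exact homogeneity and amalgamation bases]{The exact homogeneity of universal locally finite semigroups, and amalgamation bases for finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In P.~Hall's universal locally finite group, every isomorphism between finite subgroups extends to an automorphism. Dolinka and Gray constructed counterparts $\cT$ and $\cI$ of this group for semigroups and inverse semigroups, in which such extensions exist when the subsemigroups are amalgamation bases. We determine exactly which isomorphisms between arbitrary finite subsemigroups of $\cT$ extend to automorphisms. The criterion is effective, and is expressed through the linear relations generated by the elements and their converses. We use it to characterise the amalgamation bases for the class of finite semigroups, and to prove that they form a decidable class. For $\cI$ the only obstruction is the $\J$-order. We deduce that $\cI$ embeds every countable locally finite inverse semigroup, and we show that no countable semigroup embeds every countable locally finite semigroup. This answers four questions of Dolinka and Gray. Finally, we show that the uniqueness of $\cT$ fails if it is not required to be a limit of full transformation semigroups.
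\end{abstract}

\maketitle

\section{Introduction}

Philip Hall's universal locally finite group $\cU$ \cite{PHall} is the union of a chain of finite symmetric groups, and it has the following two properties.
\begin{itemize}
\item Every isomorphism between finite subgroups of $\cU$ extends to an automorphism of $\cU$.
\item Every countable locally finite group embeds in $\cU$.
\end{itemize}
Both rest on the amalgamation property of finite groups, which fails for finite semigroups and for finite inverse semigroups. Dolinka and Gray \cite{DG} showed that part of the first property survives. Let $\cB$ be the class of amalgamation bases for finite semigroups. Their main theorem says that there is exactly one union $\cT$ of a chain of finite full transformation semigroups which is \emph{maximally homogeneous}: every isomorphism between subsemigroups belonging to $\cB$ extends to an automorphism. They also obtained an inverse semigroup $\cI$ of the same kind, and asked whether $\cT$ and $\cI$ have the second property.

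This theorem does not say which isomorphisms extend when the subsemigroups lie outside $\cB$. Moreover, the class $\cB$ has itself been known only in part. T.~E.~Hall and Putcha \cite{HP} proved that the $\J$-classes of a member of $\cB$ form a chain. Okni\'nski and Putcha \cite{OP} determined when an amalgam of finite semigroups embeds in a finite semigroup, provided that its base has a semisimple complex algebra. For such bases they proved the converse of the result of Hall and Putcha. Bands were treated by Hall and Shoji \cite{HS}, and full transformation semigroups by Shoji \cite{Sh14}. On the algorithmic side, Sapir \cite{Sapir} proved that embeddability of a finite amalgam in a finite semigroup is undecidable. A decision procedure for the different property of being a base for the class of \emph{all} semigroups is given by Shoji in \cite{Sh06}. We know of no earlier characterisation of $\cB$, or decision procedure for it.

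In this article we remove the restriction on the subsemigroups. A transformation of a finite set $X$ is a linear map on $\F_2X$, so it has a converse, which is a linear relation. A \emph{zigzag word} is a product of transformations and converses. We prove that an isomorphism between finite subsemigroups of $\cT$ extends to an automorphism if and only if it preserves two things: the order of the eventual ranks of zigzag words, and their aperiodicity. This describes all orbits of $\Aut(\cT)$ on finite tuples. It also leads to a characterisation of $\cB$ in terms of one semigroup $Z(U)$ attached to a finite semigroup $U$, and to an algorithm for membership of $\cB$. We then solve the extension problem for $\cI$, answer the embedding questions of \cite{DG}, and construct infinitely many maximally homogeneous semigroups.

We follow \cite{OP} in amalgamating semigroups by means of complex representations whose multiplicities are adjusted one $\J$-class at a time. When the algebra of the base is not semisimple, characters no longer determine its modules. The main new step, Proposition~\ref{pro_key}, overcomes this. It combines Specht's trace criterion \cite{Specht}, Lov\'asz's counting of homomorphisms \cite{Lovasz}, and the projective action of linear relations found in Knop's work \cite{Knop}. What we call the core of a relation is its regular part in the sense of Gelfand and Ponomarev \cite{GP}, and our ranks are related to Kinser's rank functions for quiver representations \cite{Kinser}.

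Section~2 collects definitions and known results, and Section~3 states the main theorems. Section~4 computes cores of zigzag words in certain modules. The extension problem for $\cT$ is solved in Section~5, and the class $\cB$ is characterised in Section~6. Section~7 deals with $\cI$, and Section~8 with countable subsemigroups. In Section~9 we construct the further maximally homogeneous semigroups.

\section{Preliminaries}

\subsection{Semigroups and amalgams}\label{sub_amalg}

We use \cite{Howie} for semigroup theory, and write maps on the right. The monoid $S^1$ is always obtained by adjoining a new identity. In a finite semigroup, $x^\omega$ is the idempotent power of $x$, and $x$ is \emph{aperiodic} if $x^{\omega+1}=x^\omega$. A semigroup is \emph{$\J$-linear} if its $\J$-classes form a chain.

If $e\le_\J f$ are idempotents of $S$, then there are $a,b\in S$ such that $ab=e$ and $ba$ is an idempotent of $fSf$. In a periodic semigroup, idempotents $e<f$ are never $\J$-related. Hence embeddings between periodic semigroups preserve the strict $\J$-order on idempotents.

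An amalgam $S\gets U\to S'$ \emph{embeds} in $W$ if there are embeddings of $S$ and $S'$ in $W$ that agree on $U$. A finite semigroup $U$ belongs to $\cB$ if every amalgam of finite semigroups with base $U$ embeds in a finite semigroup. The class $\cA$ is defined in the same way within finite inverse semigroups. We write $\cT_X$ and $\cI_X$ for the full transformation semigroup and the symmetric inverse semigroup on a finite set $X$. We shall use the following results.
\begin{itemize}
\item[(K1)] The semigroup $\cT$ is the union of a countable chain of semigroups $\cT_X$, it embeds every finite semigroup, and each isomorphism between subsemigroups of $\cT$ belonging to $\cB$ extends to an automorphism. The same holds for $\cI$, with $\cI_X$, finite inverse semigroups and $\cA$ \cite[Theorems 3.3 and 3.4]{DG}.
\item[(K2)] We have $\cT_X\in\cB$ \cite{Sh14} and $\cI_X\in\cA$ \cite{H87}. A finite $\J$-linear semigroup with semisimple complex algebra belongs to $\cB$ \cite{OP}.
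\item[(K3)] Let $V$ be a finite vector space over $\F_2$, and $\End(V)$ its monoid of linear maps. The algebra of $\End(V)$ is semisimple over $\C$, and over $\F_\ell$ for each odd prime $\ell$ not dividing $|\GL(V)|$ \cite{Kovacs}. In particular $\End(V)\in\cB$, by (K2).
\end{itemize}

\subsection{Linear relations}

Vector spaces are finite-dimensional, and are over $\F_2$ unless another field is named. A \emph{linear relation} $r:E\to E'$ is a subspace of $E\oplus E'$. Relations are composed as usual, $r^*$ is the converse of $r$, and a linear map is identified with its graph. The linear relations $E\to E$ form a finite monoid $\Rel(E)$.

Let $\dom r$ and $\im r$ be the two projections of $r$, and put $\ker r=\{x:(x,0)\in r\}$ and $\ind r=\{y:(0,y)\in r\}$. Then $r$ induces an isomorphism from $\dom r/\ker r$ onto $I=\im r/\ind r$, and we set $\rank r=\dim I$. A relation on $E$ of rank $\dim E$ is an automorphism. The \emph{canonical factorisation} of $r$ is $r=dp$, where
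\[
d=\{(x,y+\ind r):(x,y)\in r\},\qquad p=\{(y+\ind r,y):y\in\im r\}.
\]
It satisfies $d^*d=1_I=pp^*$, and so $rr^*r=r$.

A \emph{splitting} of an idempotent $e\in\Rel(E)$ is a factorisation $e=dp$ through a space $I$ with $pd=1_I$. The canonical factorisation is a splitting. If $e=d'p'$ is another, then $pd'$ and $p'd$ are mutually inverse, so they are linear isomorphisms. Splittings show that an idempotent is $\J$-below every idempotent of equal or larger rank. Thus $\Rel(E)$ is $\J$-linear.

By a \emph{pair} $(C,c)$ we mean a space with an automorphism. Homomorphisms of pairs are linear maps commuting with the automorphisms. Given $r\in\Rel(E)$, choose a splitting $r^\omega=dp$ through $I$. Since $(prd)^k=pr^kd$, the relation $prd$ is an automorphism of $I$. The pair
\[
C(r)=(I,prd)
\]
is the \emph{core} of $r$, and is well defined up to isomorphism. Its dimension is $\rho(r)=\rank r^\omega$, and $prd=1_I$ exactly when $r$ is aperiodic. Cores respect direct sums. The core of a linear map is the invertible part of its Fitting decomposition.

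\begin{lem}\label{lem_rot}
For relations $x:E\to E'$ and $y:E'\to E$ we have $C(xy)\cong C(yx)$.
\end{lem}
\begin{proof}
Choose $k$ so that $(xy)^k$ and $(yx)^k$ are idempotent, and let $(xy)^k=dp$ be a splitting. Put $p'=px$ and $d'=y(xy)^{k-1}d$. Then $p'd'=1$, $d'p'=(yx)^k$ and $p'(yx)d'=p(xy)d$.
\end{proof}

\begin{lem}\label{lem_order}
Let $N$ be a finite $\J$-linear semigroup. Let $\theta:N\to\Rel(E)$ be a homomorphism such that $x\theta\ne e\theta$ whenever $e$ is an idempotent and $e\neq x\in eNe$. Then, for all $x,y\in N$, we have $\rho(x\theta)\le\rho(y\theta)$ if and only if $x^\omega\le_\J y^\omega$. Also, $x\theta$ is aperiodic if and only if $x$ is.
\end{lem}
\begin{proof}
First let $f'\le f$ be idempotent relations, and let $f=dp$ be a splitting through $I$. By Lemma~\ref{lem_rot}, $\rho(f')=\rho(pf'd)\le\dim I=\rho(f)$. If equality holds, then the idempotent $pf'd$ is $1_I$, and so $f'=f$.

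Now let $e\le_\J f$ be idempotents of $N$. Write $e=ab$ with $ba\le f$ idempotent. Then $\rho(e\theta)=\rho((ba)\theta)\le\rho(f\theta)$. Equality forces $(ba)\theta=f\theta$, hence $ba=f$ and $e\mathrel{\J}f$. Since $N$ is $\J$-linear, the first assertion follows. For the second, apply the hypothesis to $x^{\omega+1}\in x^\omega Nx^\omega$.
\end{proof}

\subsection{Zigzag words and types}

Let $U$ be a finite semigroup. A \emph{$U$-module} is a space $V$ with a homomorphism $U\to\End(V)$. It is \emph{faithful} if this homomorphism is injective. An identity of $U$ need not act as the identity map.

A \emph{zigzag word} is a non-empty word $w$ in letters $u$ and $u^*$ $(u\in U)$. Reading $u$ as a linear map and $u^*$ as its converse gives a relation $w_V\in\Rel(V)$. We put $\rho_V(w)=\rho(w_V)$. For example,
\[
\rho_V(uu^*)=\dim Vu,\qquad \rho_V(u^*uv^*v)=\dim(Vu\cap Vv).
\]
If $U$ acts on $V$ as zero, then $\rho_V(w)=0$ for every $w$.

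\begin{dfn}
Two $U$-modules $V$ and $V'$ have the \emph{same type} if, for all zigzag words $w$ and $z$,
\begin{itemize}
\item[(i)] $\rho_V(w)\le\rho_V(z)$ if and only if $\rho_{V'}(w)\le\rho_{V'}(z)$;
\item[(ii)] $w_V$ is aperiodic if and only if $w_{V'}$ is aperiodic.
\end{itemize}
\end{dfn}

This is decidable, because the elements $(w_V,w_{V'})$ form the subsemigroup of the finite semigroup $\Rel(V)\times\Rel(V')$ generated by the letters.

\begin{dfn}
Write $w\equiv z$ if $w_V=z_V$ for every $U$-module $V$. The \emph{zigzag semigroup} $Z(U)$ is the semigroup of zigzag words modulo $\equiv$.
\end{dfn}

The semigroup $Z(U)$ is regular, and it contains $U$ since $\F_2U^1$ is a faithful module.

\section{The homogeneity of $\cT$ and $\cI$}

Our first theorem solves the extension problem in $\cT$ for all finite subsemigroups.

\begin{thm}\label{main_T}
Let $\phi:U\to U'$ be an isomorphism between finite subsemigroups of $\cT$, and let $\cT_X\le\cT$ be any full transformation subsemigroup containing $U\cup U'$. Let $V$ and $V'$ be the $U$-modules obtained by letting $u\in U$ act on $\F_2X$ as $u$ and as $u\phi$, respectively. Then $\phi$ extends to an automorphism of $\cT$ if and only if $V$ and $V'$ have the same type. In particular, this can be decided from $X$ and $\phi$.
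\end{thm}

The type contains more information than Green's relations do. For instance, let $e,f,g$ be the maps $(x,y)\mapsto(x,x\alpha)$ on $V=\F_2^2\oplus\F_2^2$, for matrices $\alpha$ of ranks $0,1,2$. They form a right zero semigroup, with $\dim(Ve\cap Vf)=1$ and $\dim(Ve\cap Vg)=0$. Interchanging $f$ and $g$ therefore changes the type.

The next theorem identifies the class that appears in the definition of maximal homogeneity.

\begin{thm}\label{main_B}
For a finite semigroup $U$, the following are equivalent:
\begin{enumerate}
\item $U$ is an amalgamation base for finite semigroups;
\item all faithful $U$-modules have the same type;
\item the semigroup $Z=Z(U)$ is finite and $\J$-linear, and whenever $e\in Z$ is an idempotent and $e\neq x\in eZe$, the congruence on $Z$ generated by $(e,x)$ identifies two distinct elements of $U$.
\end{enumerate}
There is an algorithm which decides whether these conditions hold.
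\end{thm}

These theorems are proved in Sections~5 and~6. For inverse semigroups the answer is simpler.

\begin{thm}\label{main_I}
An isomorphism $\phi:U\to U'$ between finite inverse subsemigroups of $\cI$ extends to an automorphism if and only if, for all idempotents $e,f\in U$, the conditions $e\le_\J f$ and $e\phi\le_\J f\phi$ are equivalent in $\cI$.
\end{thm}

The two semigroups also differ with respect to the second property of Hall's group.

\begin{thm}\label{main_sub}
\begin{enumerate}
\item Every countable locally finite inverse semigroup embeds in $\cI$.
\item No semigroup of cardinality less than $2^{\aleph_0}$ embeds every countable locally finite semigroup, or even every countable commutative semigroup $S$ with $S^4=\{0\}$.
\end{enumerate}
\end{thm}

Finally, the uniqueness statement of \cite{DG} does not extend beyond limits of full transformation semigroups. Here \emph{universal} means that every finite semigroup embeds.

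\begin{thm}\label{main_many}
There are infinitely many pairwise non-isomorphic countable universal locally finite maximally homogeneous semigroups.
\end{thm}

\section{Modules over semigroups of relations}

Let $V$ be a $U$-module, and let $N$ be a subsemigroup of $\Rel(V)$ which contains the maps $u_V$ and is closed under converses. Every $N$-module $M$ is a $U$-module. A zigzag word $w$ then has two meanings on $M$: the relation $w_M$, and the linear map by which $w_V\in N$ acts. In general these are different.

\begin{pro}\label{pro_abs}
The relation $w_M$ and the linear map by which $w_V$ acts on $M$ have isomorphic cores.
\end{pro}

\begin{proof}
We may assume that $1_V$ belongs to $N$ and acts as the identity. Indeed, if $1_V\notin N$ we adjoin it. Otherwise we discard a summand of $M$ on which $N$ acts as zero, and on which both cores vanish.

For a subquotient $E=A/B$ of $V$, let $q_E:V\to E$ be the relation $\{(a,a+B):a\in A\}$. Define a category $\cK$ as follows. Its objects are the subquotients $E$ with $q_Eq_E^*\in N$. Its morphisms $E\to E'$ are the relations $r$ with $q_Erq_{E'}^*\in N$. This category is closed under converses. The module $M$ gives a functor on $\cK$, which sends $E$ to $Mq_Eq_E^*$ and $r$ to the action of $q_Erq_{E'}^*$. We denote this action by $m\mapsto mr$.

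The category $\cK$ contains the canonical factorisation $r=dp$ of each of its morphisms $r:E\to E'$. To see this, regard the intermediate space $I$ as a subquotient of $V$. Then $q_I=q_{E'}p^*$ and $p^*p=r^*r$. Hence
\[
q_Iq_I^*=q_Ipq_{E'}^*=q_{E'}r^*rq_{E'}^*\in N.
\]
So $I$ and $p$ belong to $\cK$, and therefore so does $d=rp^*$.

Call a morphism of $\cK$ an \emph{ascent} if it is an injective map or the converse of a surjective map. Call its converse a \emph{descent}. An ascent does not decrease dimension, and is an isomorphism if it preserves dimension. For a map $f$ in $\cK$, let $[f]$ be the graph of $m\mapsto mf$, and put $[f^*]=[f]^*$. These definitions are consistent when $f$ is an isomorphism.

\smallskip
\noindent\emph{Claim.} Let $a$ be an ascent and $b$ a descent, and let $ab=dp$ be the canonical factorisation. Then $d$ is a descent, $p$ is an ascent, and $[a][b]=[d][p]$.

\smallskip
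If $a$ and $b$ are maps, then $d$ is a surjective map and $p$ an injective map, and the claim is functoriality. If $a^*$ and $b^*$ are maps, we argue in the same way with the converses. Two cases remain.

Suppose that $\iota_1=a$ and $\iota_2=b^*$ are injective maps. Then $\kappa_1=d^*$ and $\kappa_2=p$ are injective maps, and
\[
\kappa_1\iota_1=\kappa_2\iota_2,\quad \iota_1\iota_2^*=\kappa_1^*\kappa_2,\quad \iota_2\iota_1^*=\kappa_2^*\kappa_1,\quad \iota_j\iota_j^*=1,\quad \kappa_j\kappa_j^*=1.
\]
We must show that $m_1\iota_1=m_2\iota_2$ if and only if $(m_1,m_2)=(m\kappa_1,m\kappa_2)$ for some $m$. One direction is clear. For the other, put $m=m_1\kappa_1^*$. Then $m\kappa_2=m_1\iota_1\iota_2^*=m_2$, and $m_1=m_2\iota_2\iota_1^*=m\kappa_2\kappa_2^*\kappa_1=m\kappa_1$.

Suppose that $\pi_1=a^*$ and $\pi_2=b$ are surjective maps. Then $\sigma_1=d$ and $\sigma_2=p^*$ are surjective maps, and
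\[
\pi_1\sigma_1=\pi_2\sigma_2,\quad \pi_1^*\pi_2=\sigma_1\sigma_2^*,\quad \pi_2^*\pi_1=\sigma_2\sigma_1^*,\quad \pi_j^*\pi_j=1,\quad \sigma_j^*\sigma_j=1.
\]
We must show that $m_1\sigma_1=m_2\sigma_2$ if and only if $(m_1,m_2)=(m\pi_1,m\pi_2)$ for some $m$. Again one direction is clear. For the other, put $m=m_1\pi_1^*+(m_2-m_1\sigma_1\sigma_2^*)\pi_2^*$. Then $m\pi_2=m_2$, and $m\pi_1=m_1+(m_2\sigma_2-m_1\sigma_1)\sigma_1^*=m_1$. This proves the claim.

\smallskip
Factor each letter of $w$ as a descent followed by an ascent. This gives a closed path $r_1,\dots,r_k$ in $\cK$. To such a path we attach the linear map $m\mapsto mr_1\cdots r_k$ and the relation $[r_1]\cdots[r_k]$. Initially these are the two objects in the statement. Neither changes when an ascent followed by a descent is exchanged as in the claim. By Lemma~\ref{lem_rot}, their cores do not change when the path is rotated.

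After finitely many exchanges, the path descends from its base object $E$ to an object $I$ and then ascends to $E$. If $\dim I<\dim E$, rotate the path so that it is based at $I$, and repeat. Eventually $\dim I=\dim E$. Then every step is an isomorphism, so the attached map and the attached relation coincide.
\end{proof}

\section{Amalgams of matrix semigroups and the orbits of $\Aut(\cT)$}

Theorem~\ref{main_T} will follow from a result about finite semigroups, in which no condition is placed on the base.

\begin{thm}\label{thm_amalg}
Let $V$ and $V'$ be faithful modules for a finite semigroup $U$. The amalgam $\End(V)\gets U\to\End(V')$ embeds in a finite semigroup if and only if $V$ and $V'$ have the same type.
\end{thm}

\subsection{Necessity}

Suppose that the amalgam embeds in a finite semigroup $W$. Since $\End(V)$ and $\End(V')$ belong to $\cB$, we can enlarge $W$ twice so that the two embeddings extend to $\Rel(V)$ and $\Rel(V')$. Then $M=\F_2W^1$ is a faithful $\Rel(V)$-module. Apply Lemma~\ref{lem_order} to the action of $\Rel(V)$ on $M$, and also to the identity map of $\Rel(V)$. Together with Proposition~\ref{pro_abs}, this shows that the $U$-modules $M$ and $V$ have the same type. The same holds for $M$ and $V'$.

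\subsection{Characters of $\End(V)$}

Let $S=\End(V)$, with $n=\dim V\ge1$. Complex $S$-modules are assumed to be unital. Let $\cC_n$ be the set of isomorphism classes of pairs of dimension at most $n$. We identify it with the disjoint union of the sets of conjugacy classes of the groups $G_k=\GL_k(\F_2)$, $0\le k\le n$.

The trace of $s\in S$ on a complex module $M$ equals that of $s^{\omega+1}$, so it depends only on $C(s)$. We therefore regard the character $\chi_M$ as a function on $\cC_n$. By the Clifford--Munn--Ponizovski\u{\i} theorem \cite[Chapters 5 and 7]{Steinberg}, the irreducible characters $\chi_{k,\sigma}$ of $S$ are indexed by $0\le k\le n$ and the irreducible characters $\sigma$ of $G_k$. The function $\chi_{k,\sigma}$ vanishes on $G_j$ for $j<k$, equals $\sigma$ on $G_k$, and is a character of $G_j$ for $j>k$. In particular these functions are linearly independent.

\begin{lem}\label{lem_mult}
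Let $h(0)<\dots<h(n)$ be positive integers. For all sufficiently large and divisible integers $L$, there is a faithful complex $S$-module $M$ with
\[
\chi_M(C,c)=\begin{cases}L^{h(\dim C)}&\text{if }c=1,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}
\begin{proof}
Let $\epsilon_{k,\sigma}$ equal $\sigma$ on $G_k$ and vanish elsewhere. By triangularity, $\epsilon_{k,\sigma}-\chi_{k,\sigma}$ is an integer combination of characters $\chi_{j,\tau}$ with $j>k$. The required function is
\[
\sum_{k=0}^n\frac{L^{h(k)}}{|G_k|}\sum_\sigma\sigma(1)\epsilon_{k,\sigma}.
\]
The coefficient of $\chi_{j,\tau}$ in it is a rational polynomial in $L$, with no constant term and with leading term $\tau(1)L^{h(j)}/|G_j|$. So all coefficients are positive integers when $L$ is a large multiple of a common denominator. The resulting module contains every simple module, and is faithful by (K3).
\end{proof}

\subsection{A trace formula}

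In this subsection we also allow the empty word, which has $w_V=1_V$. If $H$ is a complex $U$-module with an inner product, let $\tr(w\,|\,H)$ be the trace of the operator obtained from $w$ by reading $u^*$ as the \emph{adjoint} of $u$. We extend this trace, and also the character, linearly to formal complex combinations of modules.

\begin{lem}\label{lem_trace}
Let $V$ be a $U$-module of dimension $n\ge 1$, and let $S=\End(V)$. There are numbers $\gamma(w)$ with the following property. For every $\chi:\cC_n\to\C$ there is a formal combination $\bH_\chi$ of complex $S$-modules with inner products, such that $\bH_\chi$ has character $\chi$ and
\[
\tr(w\,|\,\bH_\chi)=\gamma(w)\,\chi(C(w_V))\qquad\text{for all }w.
\]
\end{lem}
\begin{proof}
Fix a space $A$ with $\dim A>2n$, and put $t=|A|$. For $g\in\GL(A)$, let $\chi_g(C,c)$ be the number of homomorphisms of pairs $(A,g)\to(C,c)$.

We first show that the $\chi_g$ span all functions on $\cC_n$. Given $(B,b)\in\cC_n$, use an irreducible polynomial to choose a simple pair of dimension $\dim A-\dim B>n$. It has no non-zero homomorphism to a member of $\cC_n$. If $(A,g)$ is its direct sum with $(B,b)$, then $\chi_g$ counts the homomorphisms from $(B,b)$. Sort these by their kernels and use induction on $\dim B$. It follows that the function counting \emph{injective} homomorphisms from $(B,b)$ lies in the span. These functions are triangular with respect to dimension, with non-zero diagonal, so they form a basis. It is therefore enough to treat $\chi=\chi_g$, with $\gamma$ independent of $g$.

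For a space $E$, let $H_E$ be the complex space with orthonormal basis $\Hom(A,E)$. For a relation $r:E\to E'$, define $T_r:H_E\to H_{E'}$ by sending $f$ to the sum of all $f'$ such that $(af,af')\in r$ for every $a\in A$. Then $T_{r^*}$ is the adjoint of $T_r$, and
\begin{equation}\label{eq_twist}
T_rT_{r'}=t^{\dim(\ind r\,\cap\,\ker r')}\,T_{rr'}.
\end{equation}
Indeed, an intermediate map exists exactly when the two end maps are related by $rr'$, as one sees by lifting on a basis of $A$. The intermediate maps then form a coset of $\Hom(A,\ind r\cap\ker r')$. The unitary operators $P_g:f\mapsto g^{-1}f$ commute with all $T_r$.

Let $r\in\Rel(E)$ have canonical factorisation $dp$. By \eqref{eq_twist} and cyclicity of the trace, $\tr(P_gT_r)$ equals $\tr(P_gT_{pd})$ times a power of $t$ that is independent of $g$. By Lemma~\ref{lem_rot}, $pd$ has the same core as $r$. Unless $r$ is an automorphism, $pd$ is a relation on a smaller space. Repeating this step, we reach the core $(C,c)$ of $r$. Since $\tr(P_gT_c)=\chi_g(C,c)$, we obtain
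\begin{equation}\label{eq_core}
\tr(P_gT_r)=t^{j(r)}\chi_g(C(r)),
\end{equation}
with $j(r)$ independent of $g$. If $r$ is a map, then all the relations involved are maps, and $j(r)=0$.

The operators $T_s$ $(s\in S)$ make $H_V$ an $S$-module. The eigenspaces $H_\zeta$ of $P_g$ are invariant under these operators and their adjoints. Put $\bH_{\chi_g}=\sum_\zeta\zeta\cdot H_\zeta$. By \eqref{eq_core}, its character is $\chi_g$. By \eqref{eq_twist} and \eqref{eq_core}, its trace at $w$ is $\chi_g(C(w_V))$ times a power of $t$ independent of $g$.
\end{proof}

\begin{pro}\label{pro_key}
Let $V$ and $V'$ be non-zero $U$-modules. Let $M$ and $M'$ be complex modules for $\End(V)$ and $\End(V')$, respectively. Suppose that
\[
\chi_M(C(w_V))=\chi_{M'}(C(w_{V'}))
\]
for every zigzag word $w$ and for the empty word. Then $M\cong M'$ as $U$-modules.
\end{pro}
\begin{proof}
Let $a(U)$ be the complex vector space whose basis consists of the isomorphism classes of indecomposable complex $U$-modules. By the Krull--Schmidt theorem, each module has a class in $a(U)$, and this class determines it. The tensor product makes $a(U)$ a ring, whose identity is the class of the trivial module.

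Suppose that a combination $\sum c_iH_i$ of $U$-modules with inner products has trace zero at every word. The operators given by the words span a unital algebra on $\bigoplus H_i$ which is closed under adjoints, and hence is semisimple. Its irreducible characters are linearly independent. So each of its simple modules has total multiplicity zero in $\sum c_iH_i$, and therefore $\sum c_i[H_i]=0$ in $a(U)$.

Apply Lemma~\ref{lem_trace} to $V$ and to $V'$, marking the objects for $V'$ with a prime. Write $\chi=\chi_M$ and $\chi'=\chi_{M'}$, and let $1$ be the constant function. The combinations
\[
\bH_\chi\otimes\bH'_1\qquad\text{and}\qquad\bH_1\otimes\bH'_{\chi'}
\]
both have trace $\gamma(w)\gamma'(w)\chi(C(w_V))$ at $w$. They therefore have the same class in $a(U)$.

By (K3), a combination of $\End(V)$-modules is determined by its character, and so is its class in $a(U)$. Thus $[\bH_\chi]=[M]$, and $[\bH_1]$ is the class of the trivial module. The same holds for $V'$. Hence $[M]=[M']$.
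\end{proof}

\subsection{Sufficiency}

Suppose that $V$ and $V'$ have the same type. Add to each a one-dimensional summand on which $U$ acts as zero. This enlarges $\End(V)$ and $\End(V')$ compatibly with $U$, and does not change the cores of non-empty words. Now the empty word has strictly larger rank than every other word, in both modules. So conditions (i) and (ii) hold for the empty word too.

By (i), the rule $\rho_V(w)\mapsto\rho_{V'}(w)$ is an order isomorphism between subsets of $\{0,\dots,\dim V\}$ and $\{0,\dots,\dim V'\}$. Choose strictly increasing functions $h$ and $h'$ from these two chains to the positive integers such that $h(\rho_V(w))=h'(\rho_{V'}(w))$ for all $w$. Lemma~\ref{lem_mult}, with a common $L$, gives faithful modules $M$ and $M'$. By (ii) they satisfy the hypothesis of Proposition~\ref{pro_key}. We obtain faithful representations of $\End(V)$ and $\End(V')$ by complex matrices of the same size, which agree on $U$.

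The entries of these finitely many matrices generate a subring $R$ of $\mathbb{C}$. Let $a$ be the product of all non-zero differences of entries. Since $R$ is a finitely generated domain, it has a homomorphism onto a finite field that does not annihilate $a$. Applying this homomorphism embeds the amalgam in a finite matrix semigroup. This completes the proof of Theorem~\ref{thm_amalg}.

\subsection{Proof of Theorem~\ref{main_T}}

Let $S=\End(\F_2X)$, which contains $\cT_X$. Embed $S$ in $\cT$. Since $\cT_X\in\cB$, we can compose with an automorphism so that this embedding is the identity on $\cT_X$. Thus we may assume that $\cT_X\le S\le\cT$. Consider the amalgam $S\gets U\to S$ given by the inclusion and by $\phi$.

If $\alpha\in\Aut(\cT)$ extends $\phi$, then $\alpha|_S$ and the inclusion embed this amalgam in the finite semigroup $\langle S\alpha,S\rangle$. By Theorem~\ref{thm_amalg}, $V$ and $V'$ have the same type.

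Conversely, suppose that they have the same type. By Theorem~\ref{thm_amalg} and (K1), there are embeddings $g_1,g_2:S\to\cT$ with $ug_1=u\phi g_2$ for all $u\in U$. Since $S\in\cB$, each $g_i$ extends to an automorphism $\alpha_i$. Then $\alpha_1\alpha_2^{-1}$ extends $\phi$. \qed

\section{The class $\cB$}

Conditions (1) and (2) of Theorem~\ref{main_B} are equivalent by Theorem~\ref{thm_amalg}, because every finite semigroup $S\ge U$ embeds in $\End(\F_2S^1)$. To reach condition (3) we first bound the size of $Z(U)$.

\subsection{Finiteness of the zigzag semigroup}

Let $S_0=\End(\F_2U^1)$, and choose an odd prime $\ell$ not dividing the order of its group of units. Let $Q$ be the right regular module $\F_\ell S_0^1$. Relations such as $w_Q$ are defined over $\F_\ell$ just as they are over $\F_2$.

\begin{lem}\label{lem_finite}
If $U\in\cB$, then $w_Q=z_Q$ implies $w\equiv z$. Hence $|Z(U)|$ is at most the number of subspaces of $Q\oplus Q$.
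\end{lem}
\begin{proof}
Every module is a summand of a non-zero faithful module $V$, so by symmetry it suffices to prove $w_V\subseteq z_V$ for such a $V$. Embed the amalgam $S_0\gets U\to\End(V)$ in a finite semigroup $W$, and put $M=\F_\ell W^1$. By (K3) the algebra $\F_\ell S_0^1$ is semisimple, so $M$ is a summand of a direct power of $Q$. Hence $w_M=z_M$.

Fix $y\in V$ and a linear form $\mu$ with $y\mu=1$. For a vector $v$ and a linear form $\lambda$, define $\hat v,\check\lambda\in\End(V)$ by $x\hat v=(x\mu)v$ and $x\check\lambda=(x\lambda)y$. The assignment $v\mapsto\hat v$ respects right multiplication by $U$, and $\lambda\mapsto\check\lambda$ respects left multiplication by $U$.

Let $(v,v')\in w_V$. Then $(\hat v,\hat v')\in w_M=z_M$. Write $z=x_1\cdots x_k$, and choose $m_0=\hat v,m_1,\dots,m_k=\hat v'$ in $M$ with $(m_{i-1},m_i)\in(x_i)_M$.

Suppose that $(v,v')\notin z_V$. Then the linear equations for such a sequence from $v$ to $v'$ in $V$ are inconsistent. A linear combination witnessing this gives forms $\lambda_0,\dots,\lambda_k$ with $v\lambda_0\ne v'\lambda_k$ and
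\[
\lambda_{i-1}=u\lambda_i\ \text{ if }x_i=u,\qquad \lambda_i=u\lambda_{i-1}\ \text{ if }x_i=u^*.
\]
These equations make $m_i\check\lambda_i\in M$ independent of $i$. Thus $\hat v\check\lambda_0=\hat v'\check\lambda_k$ in $\End(V)$. Evaluating at $y$ gives $v\lambda_0=v'\lambda_k$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main_B}}

Assume (3), and let $V$ be a faithful module. The kernel of the homomorphism $Z\to\Rel(V)$ separates the elements of $U$, so it contains none of the couples $(e,x)$ in (3). Lemma~\ref{lem_order} then describes the type of $V$ in terms of $Z$ alone. This proves (2).

Assume (1) and (2). By Lemma~\ref{lem_finite}, $Z$ is finite. Taking a finite direct sum, we find a module $V$ for which $Z\to\Rel(V)$ is injective. Its image is closed under converses. By Proposition~\ref{pro_abs}, in any $Z$-module $M$ the core of $w_M$ is that of the linear map by which $w\in Z$ acts. Put $M_0=\F_2Z^1$.

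Suppose that $e,f\in Z$ are $\J$-incomparable idempotents. On $M_1=M_0/\F_2[Z^1fZ^1]$ the element $f$ acts as zero and $e$ does not. For large $k$, the faithful $U$-module $M_0\oplus M_1^k$ has $\rho(e)>\rho(f)$. By symmetry, another faithful module has $\rho(f)>\rho(e)$, contrary to (2). Since $Z$ is regular, it is $\J$-linear.

Now let $e$ be an idempotent and $x\in eZe$. Suppose that the congruence $\theta$ generated by $(e,x)$ separates the elements of $U$. Then $\F_2(Z/\theta)^1$ is a faithful $U$-module on which $x$ and $e$ act in the same way. By (2), the action of $x$ on $M_0$ is aperiodic, and its core has dimension $\dim M_0e$. As $x=exe$, this core is all of $M_0e$, and $x$ acts on it as the identity. In particular $x=ex=e$. This proves (3).

It remains to give the algorithm. For $w=x_1\cdots x_k$, let $P_w$ be the $\F_2U^1$-module generated by $p_0,\dots,p_k$, subject to $p_i=p_{i-1}u$ when $x_i=u$, and $p_{i-1}=p_iu$ when $x_i=u^*$. This is a computable finite module. By its universal property, $w_V\subseteq z_V$ holds for all $V$ if and only if $(p_0,p_k)\in z_{P_w}$. So $\equiv$ is decidable.

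Now enumerate $Z(U)$, starting from the letters and closing under multiplication by letters. If the bound in Lemma~\ref{lem_finite} is exceeded, then $U\notin\cB$. Otherwise we obtain the multiplication table of $Z(U)$, and can check (3). \qed

\subsection{Strong amalgamation}

Much of the literature requires in addition that the two images in an embedded amalgam meet exactly in the base. Theorem~\ref{main_B} holds with that convention as well, by the following finite version of a result of T.~E.~Hall \cite{H78}.

\begin{pro}
If $U\in\cB$, then every amalgam $S_1\gets U\to S_2$ of finite semigroups embeds in a finite semigroup so that the two images meet exactly in $U$.
\end{pro}
\begin{proof}
First embed the amalgam in a finite semigroup $S$. Let $X$ be the right $U$-set obtained by gluing two copies of $S^1$ along $U^1$, and embed $S\gets U\to\cT_X$ in a finite semigroup $W$. The constant maps form a copy of the $U$-set $X$ in $W$. So there are $U$-maps $\beta_1,\beta_2:S^1\to W$ that agree exactly on $U^1$.

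On the $S$-module $M=\F_2S^1\oplus\F_2W\oplus\F_2W$, consider the invertible linear map
\[
g:(x,y_1,y_2)\mapsto(x,\,y_1+x\beta_1,\,y_2+x\beta_2).
\]
It commutes with $U$. If it commutes with $s\in S$, then $s\beta_1=(1\beta_1)s=(1\beta_2)s=s\beta_2$, so $s\in U$. Embed $S_1$ in $\End(M)$ by its action, and $S_2$ by the action conjugated by $g$. If $s_1=g^{-1}s_2g$, then passing to the quotient $\F_2S^1$ gives $s_1=s_2$. This element commutes with $g$, and so lies in $U$.
\end{proof}

\begin{rmk}
The two-element left zero semigroup $\{e,f\}$ belongs to $\cB$. On any module, $e$ and $f$ are projections with a common image. So the module is a sum of copies of the one-dimensional zero module, the trivial module, and one module of dimension two. It is faithful exactly when the last of these occurs. Taking multiples and adding summands of the first two kinds does not change the type, so condition (2) holds. This disagrees with an assertion in \cite[Remark 3.5]{DG}, on which the main results of that paper do not depend.
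\end{rmk}

\section{The orbits of $\Aut(\cI)$}

For inverse semigroups we replace characters by Burnside's marks. Let $S$ be a finite inverse semigroup acting by partial bijections on a finite set $X$. Call the action \emph{effective} if every point lies in the domain of some element. For a subgroup $G$ of $S$, let $e_G$ be its identity, and let $m_X(G)$ be the number of points fixed by all elements of $G$. Call a function $h$ from the idempotents of $S$ to the positive integers a \emph{height} if it is constant on $\J$-classes and strictly increasing along the $\J$-order.

\begin{lem}\label{lem_marks}
An effective action is determined up to isomorphism by the numbers $m_X(G)$. If $h$ is a height and $b>|S|$ is an integer, then for all sufficiently large and divisible $L$ there is a faithful action with
\[
m_X(G)=L^{\,b\,h(e_G)-|G|}\qquad\text{for every subgroup }G.
\]
\end{lem}
\begin{proof}
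We recall the description of effective actions; compare \cite[Section 5.8]{Howie}. For a subgroup $K$, let $X_K$ be the set of cosets $Kr$ with $r\mathrel{\mathscr R}e_K$. Let $s$ send $Kr$ to $Krs$ whenever $rs\mathrel{\mathscr R}e_K$. Call $K$ and $r^{-1}Kr$ \emph{conjugate} for such $r$. Each point $x$ of an effective action is fixed by a least idempotent $e_x$, and has a stabiliser $K_x$ in the maximal subgroup at $e_x$. The orbit of $x$ is isomorphic to $X_{K_x}$. Conjugate subgroups have the same marks and give isomorphic orbits.

Put $\nu(G)=b\,h(e_G)-|G|$. Suppose that $G$ fixes a point $x\in X_K$. Then $K_x$ is conjugate to $K$ and $e_G\ge e_x$. Either $e_G>e_x$, or $G\le K_x$. So either $\nu(G)>\nu(K)$, or $G$ is conjugate to $K$. Also $m_{X_K}(K)>0$.

Thus the matrix $(m_{X_K}(G))$, indexed by conjugacy classes, is triangular with positive diagonal. Since heights exist, this proves the first assertion. Solving for the prescribed marks, the multiplicity of $X_K$ is a rational polynomial in $L$, with no constant term and with leading term $L^{\nu(K)}/m_{X_K}(K)$. For suitable $L$ all multiplicities are positive integers. The action then contains each $X_{\{e\}}$. These actions together form the Vagner--Preston representation, so it is faithful.
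\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_I}]
The condition is clearly necessary. Suppose that it holds, and choose $S\cong\cI_n$ in $\cI$ containing $U\cup U'$. By Subsection~\ref{sub_amalg}, the $\J$-order of $\cI$ orders the idempotents of $S$ by rank. So there are heights $h_1$ and $h_2$ on $S$ with $h_1(e)=h_2(e\phi)$ for all idempotents $e\in U$.

Apply Lemma~\ref{lem_marks} to both, with the same $b$ and $L$. We obtain faithful actions of $S$ on sets $X_1$ and $X_2$, with $m_{X_1}(G)=m_{X_2}(G\phi)$ for all subgroups $G$ of $U$. The two resulting actions of $U$ therefore have isomorphic effective parts. After adding points on which $S$ is nowhere defined, so that $|X_1|=|X_2|$, they are isomorphic.

By (K1), we now have embeddings $g_1,g_2:S\to\cI$ with $ug_1=u\phi g_2$ for $u\in U$. Since $S\in\cA$, they extend to automorphisms $\alpha_1$ and $\alpha_2$. Then $\alpha_1\alpha_2^{-1}$ extends $\phi$.
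\end{proof}

\section{Embedding countable semigroups}

We now prove Theorem~\ref{main_sub}. Part (1) answers Problem~6 of \cite{DG} positively. Part (2) answers Problems~3 and~5 negatively. It does the same for Problem~4, since every countable subsemigroup of a full transformation limit semigroup embeds in $\cT$ \cite[Proposition 8.1]{DG}.

\begin{proof}[Proof of Theorem~\ref{main_sub}(1)]
Write the given inverse semigroup as the union $S$ of a chain of finite inverse subsemigroups $S_i$. Extend the order on the $\J$-classes of $S$ to a linear order $\preceq$. Numbering the classes that meet $S_i$ in the order $\preceq$ gives a height on $S_i$, by Subsection~\ref{sub_amalg}.

Lemma~\ref{lem_marks} gives a faithful action of $S_i$ in which the ranks of idempotents are ordered by $\preceq$. Hence there is an embedding $\psi_i:S_i\to\cI$ that carries $\preceq$ to the $\J$-order of $\cI$. By Theorem~\ref{main_I}, we may inductively compose $\psi_{i+1}$ with an automorphism so that it extends $\psi_i$. The union of these maps embeds $S$ in $\cI$.
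\end{proof}

The second part uses zigzags in the manner of Isbell \cite{Isbell}. Nilpotent semigroups of this class also occur in \cite{Sapir}, and a comparable result for commutative rings is in \cite{SW}.

\begin{proof}[Proof of Theorem~\ref{main_sub}(2)]
For $\Delta\subseteq\N=\{0,1,\dots\}$, let $N_\Delta$ consist of distinct elements $x_i,y_i$ $(i\in\N)$, $z$ and $0$. Define
\[
x_ix_j=y_{i+j},\qquad x_iy_j=y_jx_i=\begin{cases}z&\text{if }i+j\in\Delta,\\0&\text{otherwise,}\end{cases}
\]
and let all other products be $0$. In either bracketing, a product of three elements is $0$ unless it has the form $x_ix_jx_k$, and then it depends only on $i+j+k$. So $N_\Delta$ is a commutative semigroup with $N_\Delta^4=\{0\}$. In particular it is locally finite.

Suppose that $N_\Delta$ and $N_{\Delta'}$ are embedded in one semigroup, and mark the elements of $N_{\Delta'}$ with primes. Assume that $x_0=x_0'$, $x_1=x_1'$ and $z=z'$. For $i\ge1$ and $j\ge0$ we have
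\[
x_ix_0x_j'=x_{i-1}x_1x_j'=x_{i-1}x_0x_{j+1}'.
\]
By iteration, $x_nx_0x_0=x_0'x_0'x_n'$ for all $n$. The left side equals $z$ exactly when $n\in\Delta$, and the right side exactly when $n\in\Delta'$. Thus $\Delta=\Delta'$. A semigroup embedding every $N_\Delta$ must therefore contain $2^{\aleph_0}$ distinct triples.
\end{proof}

\section{The semigroups $\cT^{(k)}$}

We prove Theorem~\ref{main_many} by letting a finite semigroup carry several types at once. Fix $k\ge1$. A \emph{$k$-typed semigroup} is a finite semigroup with types $\tau_1,\dots,\tau_k$ of faithful modules, which agree on which words are aperiodic and on which couples of words have equal $\rho$. Types restrict to subsemigroups. They can be recorded by countably many relation symbols, indexed by words in variables. So the $k$-typed semigroups form a hereditary class of finite structures with countably many isomorphism types.

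We need one construction. Let $D_1,\dots,D_k$ be finite semigroups with faithful modules $V_1,\dots,V_k$, and choose an integer $b>\max_j\dim V_j$. For each $i$, let $n_{i1},\dots,n_{ik}$ be a permutation of $0,\dots,k-1$ with $n_{ii}=k-1$. Give $D=D_1\times\dots\times D_k$ the faithful modules
\[
W_i=\bigoplus_{j=1}^k V_j^{\oplus b^{n_{ij}}}\qquad(1\le i\le k).
\]
The digits of $\rho_{W_i}(w)$ in base $b$ are the numbers $\rho_{V_j}(w)$, with leading digit $\rho_{V_i}(w)$. Also, $w$ is aperiodic on $W_i$ exactly when it is aperiodic on every $V_j$. Hence $D$ is $k$-typed. Moreover, if $S$ is $k$-typed and there are embeddings $S\to D_i$ under which $V_i$ has type $\tau_i$, then the diagonal map $S\to D$ preserves all $k$ types.

\begin{lem}
The class of $k$-typed semigroups has the amalgamation and joint embedding properties.
\end{lem}
\begin{proof}
Let $S\gets U\to S'$ be an amalgam of $k$-typed semigroups. For each $i$, choose modules $Y_i$ and $Y_i'$ of the $i$th types of $S$ and $S'$. By Theorem~\ref{thm_amalg}, the amalgam $\End(Y_i)\gets U\to\End(Y_i')$ embeds in some $D_i=\End(V_i)$. By the necessity part of that theorem, $V_i$ has the type of $Y_i$ as an $S$-module, and the type of $Y_i'$ as an $S'$-module. The construction above now embeds the amalgam in $D$.

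For joint embedding, use $V_i=Y_i\oplus Y_i'$, with $S$ acting as zero on $Y_i'$ and $S'$ acting as zero on $Y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_many}]
Let $\cT^{(k)}$ be the underlying semigroup of the Fra\"\i ss\'e limit of this class \cite[Theorem 7.1.2]{Hodges}. It is countable and locally finite. It is universal, since one type may be repeated $k$ times. By Theorem~\ref{main_B}, any isomorphism between subsemigroups belonging to $\cB$ preserves all the types, and so extends to an automorphism. Thus $\cT^{(k)}$ is maximally homogeneous.

For idempotents $e$ and $f$, write $e\preceq_i f$ if $\rho(e)\le\rho(f)$ in the $i$th type. We claim that $e\le_\J f$ if and only if $e\preceq_if$ for all $i$. If $e\le_\J f$, this is witnessed in a finite subsemigroup, and the inequalities follow. Conversely, suppose that the inequalities hold. Choose a finite subsemigroup $S$ containing $e$ and $f$, and modules $V_i$ of its $k$ types. Then $e\le_\J f$ in $D=\prod_i\End(V_i)$, and $D$ embeds in $\cT^{(k)}$ over $S$. This proves the claim.

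Consequently the poset of regular $\J$-classes of $\cT^{(k)}$ is an intersection of $k$ linear orders. The construction with $D_i=\End(\F_2)$ shows that it contains the Boolean lattice $\{0,1\}^k$, which has order dimension $k$. So this poset has order dimension exactly $k$, and the semigroups $\cT^{(k)}$ are pairwise non-isomorphic.
\end{proof}

Our results leave the following two questions open. The bound in Lemma~\ref{lem_finite} is very large, and the construction above produces only countably many examples.

\begin{problem}
What is the computational complexity of membership of $\cB$?
\end{problem}

\begin{problem}
Are there $2^{\aleph_0}$ pairwise non-isomorphic countable universal locally finite maximally homogeneous semigroups?
\end{problem}

\end{document}
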